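\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Yt}{\tilde{Y}}

\begin{document}

\title{An Elementary Proof of the Strong Functional Representation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short elementary proof of the strong functional representation lemma (SFRL) of Li and El Gamal for general random variables, with the bound $I(X;Z|Y)\le\log(I(X;Y)+1)+3$ bits. The random variable $Z$ is an array of i.i.d.\ samples, and $Y$ is the first sample accepted by an explicit rejection rule. A telescoping product gives the exact joint distribution of $Y$ and its position in the array, and the entropy of the position is bounded by integrating $\log t$. The proof needs no Poisson process, no recursively defined thresholds, and no bound on the likelihood ratio.
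\end{abstract}

\section{Introduction}

By the functional representation lemma~\cite[p.~626]{EK}, the output $Y$ of any channel can be written as a function of the input $X$ and a noise variable $Z$ independent of $X$. Li and El Gamal~\cite{LE} showed that the noise can be chosen so that
\begin{equation}
I(X;Z|Y)\le\log(I(X;Y)+1)+4. \label{eq:le}
\end{equation}
They used this \emph{strong functional representation lemma} (SFRL) to derive one-shot results for channel simulation and lossy source coding.

In this paper, we prove the SFRL by a direct calculation with i.i.d.\ random variables. We cut the likelihood ratio into fixed horizontal layers and draw an array of samples from $\P_Y$, with one column for each layer. Each row of the array delivers a sample from $\P_{Y|X}$ with probability exactly $1/2$. The row $N$ of the first accepted sample therefore has an entropy of 2 bits, and its column $J$ satisfies $\E[\log J]\le I(X;Y)$. These two facts give \eqref{eq:le} with 3 in place of 4.

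The proof in~\cite{LE} selects a point of a marked Poisson process. It uses the marking and displacement theorems to find the distribution of that point, and the conditional distribution of the remaining points to bound its index. This analysis was sharpened in~\cite{LA,Li24,Li25}, and a different selection rule for the same process was given in~\cite{Fla}. Recently, Li~\cite{Li26} obtained $I(X;Z|Y)<\log(I(X;Y)+2)+1$, as well as the optimal constant for large $I(X;Y)$, from the Mecke equation and a differential entropy bound. Flamich \emph{et al.}~\cite{FHAL} also used the Poisson construction, to determine the smallest $H(Y|Z)$ within $\log e$ bits. Our constant is not as good as these recent ones. The aim here is a simpler proof, and we use no point process theory.

Two earlier approaches work with i.i.d.\ samples. The first is the greedy rejection sampler of Harsha \emph{et al.}~\cite{HJMR}, extended to general spaces by Flamich and Theis~\cite{FT}. Its thresholds are defined by a recursion that depends on the input. One must prove separately that it terminates, and then compare its index with the thresholds. The second is ordinary rejection sampling with a carefully encoded index, as in Braverman and Garg~\cite{BG}, Phan and Khisti~\cite{PK}, and Hill \emph{et al.}~\cite{HALF}. This requires a finite alphabet or a bounded likelihood ratio, so it does not give the general lemma. Our rule is in closed form and applies to every distribution. A single identity, \eqref{eq:law} below, shows that it terminates, shows that its output is correct, and gives the distribution of its index.

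The construction combines two known ideas. Describing a sample by its layer and its rank within that layer goes back to Braverman and Garg~\cite{BG}; see also~\cite[App.~B.1]{PK}. The acceptance rule within a row is Alaei's solution to the single-item magician's problem~\cite{Ala}, also known as the $1/2$-selectable online contention resolution scheme~\cite[App.~A.1]{LS}. Our contribution is the observation that this rule, applied to the layers, samples exactly from all of them at once, even when there are infinitely many. The final comparison with a Zipf distribution is taken from~\cite{LE}, and the resulting bound on $H(J)$ is a discrete counterpart of~\cite[Lemma~IV.1]{GF}. None of these results is assumed in the proof.

Section~\ref{sec:sfrl} contains the statement of the SFRL, the construction and the proof. Section~\ref{sec:sim} turns the construction into a code for channel simulation. The cardinality bound for finite alphabets is proved in the Appendix.

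\subsection*{Notation}

Logarithms are to base 2, $0\log0=0$, and $a^{+}=\max\{a,0\}$. The distribution of $X$ is denoted by $\P_X$, and its pmf by $p_X$ when it is discrete. Relative entropy is denoted by $D(\cdot\Vert\cdot)$. We abbreviate $I=I(X;Y)$.

\section{Strong Functional Representation Lemma}\label{sec:sfrl}

We prove the following form of~\cite[Theorem~1]{LE}. The constants stated there are 4 in \eqref{eq:main} and 2 in the cardinality bound.

\begin{thm}[Strong functional representation lemma]\label{thm:sfrl}
Let $X$ and $Y$ take values in Polish spaces $\Xc$ and $\Yc$, and assume $I(X;Y)<\infty$. Then there are a random variable $Z$ independent of $X$ and a measurable function $g$ such that $Y=g(X,Z)$ almost surely and
\begin{equation}
I(X;Z|Y)\le\log(I(X;Y)+1)+3. \label{eq:main}
\end{equation}
If $\Xc$ and $\Yc$ are finite, we can also have $|\Zc|\le|\Xc|(|\Yc|-1)+1$.
\end{thm}

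As usual, we construct $Z$ and $g$ with $(X,g(X,Z))\sim\P_{XY}$ and take $Y=g(X,Z)$. If the pair $(X,Y)$ is given in advance, one draws $Z$ from the resulting conditional distribution $\P_{Z|XY}$.

Since $I<\infty$, the distribution $\P_{XY}$ has a finite density $r(x,y)\ge0$ with respect to $\P_X\times\P_Y$. After changing it on a null set of $x$'s, we may assume that $\int r(x,y)\,d\P_Y(y)=1$ for every $x$. Thus $r(x,\cdot)$ is the density of $\P_{Y|X}(\cdot|x)$ with respect to $\P_Y$, and $I=\iint r\log r\,d\P_Y\,d\P_X$.

\begin{defn}[Layered functional representation]\label{def:layer}
Cut $r$ at the heights $2,3,4,\ldots$ into the layers
\[
r_1=\min\{r,2\},\qquad r_j=\min\{(r-j)^{+},1\}\quad\text{for }j\ge2,
\]
so that $\sum_j r_j=r$, and let
\[
c_j(x)=2-\sum_{i<j}\int r_i(x,y)\,d\P_Y(y).
\]
Take $Z=\{(\Yt_{nj},U_{nj})\}_{n,j\ge1}$ to be an array of i.i.d.\ pairs with distribution $\P_Y\times\mathrm{Unif}[0,1]$, independent of $X$. On input $x$, the entry in row $n$ and column $j$ is \emph{accepted} if
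\[
U_{nj}<\frac{r_j(x,\Yt_{nj})}{c_j(x)}.
\]
Let $N$ be the first row containing an accepted entry, let $J$ be the column of the first accepted entry in that row, and set $g(x,Z)=\Yt_{NJ}$. If no entry is accepted, set $N=J=1$.
\end{defn}

Note that $c_j(x)$ decreases from $c_1(x)=2$ to the limit $1$. Since $r_1\le2$ and $r_j\le1$ for $j\ge2$, the ratio $r_j/c_j$ always lies in $[0,1]$. The function $g$ is measurable because it is specified by countably many measurable inequalities.

\begin{example}
Let $X$ be uniform on the integers modulo 4. Let $Y=X$ with probability $3/4$ and $Y=X+1$ otherwise. At $y=x$ and $y=x+1$, the density $r$ takes the values $(3,1)$, so $r_1=(2,1)$, $r_2=(1,0)$, $c_1=2$ and $c_2=5/4$. The first entry of a row delivers $x$ with probability $1/4$ and $x+1$ with probability $1/8$. The second entry is reached with probability $5/8$, and hence delivers $x$ with probability $\frac58\cdot\frac14\cdot\frac45=\frac18$. The totals $(3/8,1/8)$ are exactly half of the target probabilities.
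\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sfrl}]
Use the layered functional representation and let $Y=\Yt_{NJ}$.

\emph{Distribution of $(N,J,Y)$.} Condition on $X=x$ and write $c_j=c_j(x)$. Since $r_j/c_j\le1$, for every Borel set $B$,
\[
\P\{\text{entry $(n,j)$ is accepted and }\Yt_{nj}\in B\}=\frac1{c_j}\int_B r_j(x,y)\,d\P_Y(y).
\]
Taking $B=\Yc$, the entry is rejected with probability $1-(c_j-c_{j+1})/c_j=c_{j+1}/c_j$. By independence, the first $j-1$ entries of a row are all rejected with probability
\[
\frac{c_2}{c_1}\cdot\frac{c_3}{c_2}\cdots\frac{c_j}{c_{j-1}}=\frac{c_j}{2},
\]
and the whole row is rejected with probability $\lim_j c_j/2=1/2$. Hence some entry is accepted almost surely, and
\begin{equation}
\P\{N=n,\,J=j,\,Y\in B\,|\,X=x\}
=\frac1{2^{n-1}}\cdot\frac{c_j}{2}\cdot\frac1{c_j}\int_B r_j\,d\P_Y
=2^{-n}\int_B r_j(x,y)\,d\P_Y(y). \label{eq:law}
\end{equation}
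Summing over $n$ and $j$ shows that $Y$ has the conditional distribution $\P_{Y|X}(\cdot|x)$. Summing over $j$ with $B=\Yc$ shows that $\P\{N=n\}=2^{-n}$, so $H(N)=2$.

\emph{Bound on $\E[\log J]$.} For every value of $r\ge0$,
\[
\sum_{j\ge2}r_j\log j\le\int_1^r\log t\,dt=r\log r-(r-1)\log e.
\]
Indeed, if $r\ge1$, then $r_j$ for $j\ge2$ is the length of $[j,j+1)\cap[1,r]$, and $\log t\ge\log j$ on this interval. If $r<1$, the sum is zero and the integral equals $\int_r^1\log(1/t)\,dt\ge0$. Now integrate with respect to $\P_Y$. The term $r-1$ integrates to zero, so \eqref{eq:law} gives
\begin{equation}
\E[\log J\,|\,X=x]\le\int r(x,y)\log r(x,y)\,d\P_Y(y). \label{eq:logJ}
\end{equation}
Averaging over $X$, we obtain $\E[\log J]\le I$.

\emph{Bound on the entropy.} If $I=0$, then $J=1$ almost surely. Otherwise let $\lambda=1+1/I$, so that $\sum_{j\ge1}j^{-\lambda}\le1+\int_1^\infty t^{-\lambda}dt=I+1$. Gibbs' inequality $H(J)\le\E[-\log q(J)]$, for the pmf $q(j)\propto j^{-\lambda}$, gives
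\[
H(J)\le\lambda\,\E[\log J]+\log(I+1)\le I+\log(I+1)+1,
\]
and the last bound also holds when $I=0$. Since $Y$ is a function of $(N,J,Z)$,
\begin{equation}
H(Y|Z)\le H(N)+H(J)\le I+\log(I+1)+3. \label{eq:hyz}
\end{equation}
Finally, by the chain rule and the independence of $X$ and $Z$,
\begin{equation}
I+I(X;Z|Y)=I(X;Y,Z)=I(X;Y|Z)\le H(Y|Z). \label{eq:chain}
\end{equation}
This proves \eqref{eq:main}. For the cardinality bound, see the Appendix.
\end{IEEEproof}

\begin{rem}
Suppose the 2 in the definition of $c_j$ is replaced by 1. A single row then suffices, but layer $j$ can be no thicker than $c_j(x)$, which now tends to zero. Giving each layer exactly this thickness is the greedy rejection sampler of~\cite{HJMR,FT}, and this is the source of its recursion. Letting a row fail half of the time keeps $c_j(x)\ge1$, so the layers can be fixed in advance. The price is the 2 bits of $H(N)$.
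\end{rem}

\section{One-shot Channel Simulation}\label{sec:sim}

In one-shot channel simulation~\cite{HJMR}, an encoder and a decoder share a random variable $Z$. The encoder observes $x$ and sends a prefix-free description $M$, from which the decoder must produce a sample of $\P_{Y|X}(\cdot|x)$. The proof above gives an explicit code for this problem.

Assume $I>0$. The encoder sends $N$ in unary, followed by $J$ in a Shannon code for $q(j)\propto j^{-1-1/I}$, and the decoder outputs $\Yt_{NJ}$. The first part takes 2 bits on average, and the second takes at most $(1+1/I)\log J+\log(I+1)+1$ bits. The expected length for $X\sim\P_X$ is therefore
\[
\E[L(M)]\le I+\log(I+1)+4.
\]

Since \eqref{eq:law} and \eqref{eq:logJ} hold for each $x$ separately, no input distribution is needed. Suppose that a distribution $\Q$ and a number $0<C<\infty$ satisfy $D(\P_{Y|X}(\cdot|x)\Vert\Q)\le C$ for all $x$. Use Definition~\ref{def:layer} with $\Q$ in place of $\P_Y$ and $r(x,\cdot)=d\P_{Y|X}(\cdot|x)/d\Q$. Then \eqref{eq:logJ} gives $\E[\log J]\le C$ on every input, and the same code with $C$ in place of $I$ has expected length at most $C+\log(C+1)+4$ on every input.

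\appendix[Proof of the Cardinality Bound in Theorem~\ref{thm:sfrl}]

This is the standard Carath\'eodory argument, also used in~\cite{LE}. Let $\Xc$ and $\Yc$ be finite, discard the letters with $p_X(x)=0$, and fix $y_0\in\Yc$. For each function $f:\Xc\to\Yc$, let $\alpha(f)=\P\{g(\cdot,Z)=f\}$. Then $\alpha$ is a nonnegative solution of the $m=|\Xc|(|\Yc|-1)+1$ linear equations
\begin{equation}
\sum_f\alpha(f)=1,\qquad\sum_{f:\,f(x)=y}\alpha(f)=p_{Y|X}(y|x)\quad\text{for }x\in\Xc,\ y\ne y_0. \label{eq:lin}
\end{equation}
Since $Z$ is independent of $X$, we have $H(Y|Z)=\sum_f\alpha(f)H(f(X))$. Conversely, any nonnegative solution $\alpha$ of \eqref{eq:lin} gives a representation whose conditional entropy is this sum: take $Z$ to be a random function with pmf $\alpha$, independent of $X$, and let $Y=Z(X)$.

If $\alpha$ has more than $m$ nonzero entries, the homogeneous version of \eqref{eq:lin} has a solution $\beta\ne0$ supported on those entries. Changing its sign if necessary, we have $\sum_f\beta(f)H(f(X))\le0$. Since $\sum_f\beta(f)=0$, some entry of $\beta$ is negative, so there is a largest $t>0$ with $\alpha+t\beta\ge0$. The solution $\alpha+t\beta$ has a smaller support and no larger conditional entropy. Repeating this step gives a representation with $|\Zc|\le m$ that satisfies \eqref{eq:hyz}, and hence \eqref{eq:main} by \eqref{eq:chain}.

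\begin{rem}
As in the proof in~\cite{LE}, the cardinality bound concerns finite alphabets. For countably infinite alphabets, a countable $\Zc$ need not exist. Let $p_X(x)=2^{-x}$ for $x\ge1$, and let $Y$ be uniform on $\{1,\ldots,x\}$ given $X=x$, so that $I\le2$. In any representation, $\P\{Z=z\}\le p_{Y|X}(g(x,z)|x)\le1/x$ for all $x$, so $Z$ has no atoms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{LE} C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018, arXiv:1701.02827.

\bibitem{LA} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, 2021, arXiv:1812.03616.

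\bibitem{Li24} C.~T. Li, ``Pointwise redundancy in one-shot lossy compression via Poisson functional representation,'' arXiv:2401.14805, 2024.

\bibitem{Li25} C.~T. Li, ``Discrete layered entropy, conditional compression and a tighter strong functional representation lemma,'' arXiv:2501.13736, 2025.

\bibitem{Fla} G.~Flamich, ``Greedy Poisson rejection sampling,'' arXiv:2305.15313, 2023.

\bibitem{Li26} C.~T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397, 2026.

\bibitem{FHAL} G.~Flamich, S.~Hill, F.~Alajaji, and T.~Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279, 2026.

\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.

\bibitem{FT} G.~Flamich and L.~Theis, ``Adaptive greedy rejection sampling,'' arXiv:2304.10407, 2023.

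\bibitem{BG} M.~Braverman and A.~Garg, ``Public vs private coin in bounded-round information,'' in \emph{Proc. ICALP}, 2014; ECCC Report TR13-130.

\bibitem{PK} B.~Phan and A.~Khisti, ``Channel simulation and distributed compression with ensemble rejection sampling,'' arXiv:2510.05552, 2025.

\bibitem{HALF} S.~Hill, F.~Alajaji, T.~Linder, and G.~Flamich, ``Rejection sampling is optimal for relative entropy coding,'' arXiv:2604.23076, 2026.

\bibitem{Ala} S.~Alaei, ``Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers,'' \emph{SIAM J. Comput.}, vol.~43, no.~2, 2014.

\bibitem{LS} E.~Lee and S.~Singla, ``Optimal online contention resolution schemes via ex-ante prophet inequalities,'' in \emph{Proc. ESA}, 2018, arXiv:1806.09251.

\bibitem{GF} D.~Goc and G.~Flamich, ``On channel simulation with causal rejection samplers,'' in \emph{Proc. IEEE ISIT}, 2024, arXiv:2401.16579.

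\end{thebibliography}

\end{document}
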